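\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\H{{\vec{H}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Second fundamental forms of spacelike surfaces]{A short proof of the
classification of second fundamental forms of spacelike surfaces in $\R^{3,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bayard and S\'anchez-Bringas which
classifies the second fundamental forms of spacelike surfaces in
four-dimensional Minkowski space by their numerical invariants. After one boost
and one rotation, the problem is to find two real numbers from their product
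and the sum of their squares. We also make precise the action of the finite
group in the theorem, and read off the curvature ellipse from the normal form.
\end{abstract}
\maketitle

\section*{Introduction}
Let $M$ be a spacelike surface in the Minkowski space $\R^{3,1}$. Its tangent
planes are euclidean and its normal planes are lorentzian. Once orientations
are fixed, its second fundamental form at a point is therefore a quadratic map
$q:\R^2\to\R^{1,1}$, defined up to a rotation of $\R^2$ and a boost of
$\R^{1,1}$. The four classical invariants $|\H|^2,K,K_N,\Delta$ of surfaces in
$\R^4$ (see \cite{Little}) have analogs in this setting. Bayard and
S\'anchez-Bringas \cite[Theorem 1.9]{BS} showed that these, together with a fifth
invariant $\zeta$ in one degenerate case, determine $q$ up to a finite group.

Their proof encodes $q$ by three forms on $\R^{1,1}$, characterizes the triples
which occur, and reconstructs $q$ from its triple. It then reduces a
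self-adjoint operator of $\R^{1,1}$, which need not be diagonalizable, and
computes $\H$ in the resulting basis. The same scheme is used in \cite{BPS} for
Lorentzian surfaces in $\R^{2,2}$, with a shorter computation for the last
step. Euclidean counterparts are the classification \cite{BS2} and the normal
form \cite{Hasegawa}.

In the first section we prove the theorem without any of these steps
(Theorem~\ref{main}). The traceless part of $q$ is a pair of complex numbers,
which a boost and a rotation make conjugate to each other when both are
non-zero. Two real numbers remain, and the finite group is the group of
symmetries of the two equations they satisfy. One point of the statement needs
care: when $K_N\neq0$, a reflection of $\R^{1,1}$ must be accompanied by a
reflection of $\R^2$. This is the action realized in the proof in \cite{BS}; with
plain composition, as the statement there is worded, there are counterexamples
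(Remark~\ref{plain}). In the second section, which is not needed for the
theorem, we recover the description of the curvature ellipse.

The coordinates we use are not new. Up to constants and conjugation they are the
null expansions and shears of the Geroch--Held--Penrose formalism \cite{GHP},
and the combination $K+iK_N$ is essentially the complex curvature of
\cite[\S4.14]{PR}. Senovilla \cite{Senovilla} sorts the points of a spacelike
surface by the two null second fundamental forms and the angle between their
eigendirections. Our Lemma~\ref{formulas} is a complex form of
\cite[Lemmas 1.5 and 1.6]{BS}. What we add is the direct passage from these
formulas to the classification. No result of the cited works is used in the
proofs. Statements of \cite{BS} are quoted from its arXiv version.

\section{Quadratic maps from $\C$ to $\R^{1,1}$}

Let $(u_1,u_2)$ be the canonical basis of $\R^{1,1}$, with $u_1$ spacelike and
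$u_2$ timelike and future-directed. The future-directed null vectors
$$N_1=\frac{u_2+u_1}{\sqrt2},\qquad N_2=\frac{u_2-u_1}{\sqrt2}$$
satisfy $\langle N_1,N_2\rangle=-1$ and $\det(N_1,N_2)=1$. The connected group
$SO_{1,1}$ consists of the boosts $N_1\mapsto tN_1$, $N_2\mapsto t^{-1}N_2$,
$t>0$. We identify $\R^2$ with $\C$, and denote by $[q]$ the class of a
quadratic map $q:\C\to\R^{1,1}$ under composition with $SO_{1,1}$ on the left
and $SO_2$ on the right.

\subsection{Coordinates of a quadratic map}
The functions $|z|^2$, $\re z^2$, $\im z^2$ form a basis of the real quadratic
forms on $\C$. Thus $q=q_1N_1+q_2N_2$, where
$$q_j(z)=h_j|z|^2+\re(\bar c_jz^2)$$
for unique $h_j\in\R$ and $c_j\in\C$. We write $q=(h_1,h_2;c_1,c_2)$. The
rotation $z\mapsto e^{i\theta}z$ multiplies both $c_j$ by $e^{-2i\theta}$, so
$[q]$ consists of the maps
\begin{equation}\label{class}
(th_1,\,t^{-1}h_2;\ t\omega c_1,\,t^{-1}\omega c_2),\qquad t>0,\quad|\omega|=1.
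\end{equation}

\subsection{The invariants in coordinates}
We recall the definitions of \cite{BS}. For $\nu\in\R^{1,1}$, let $S_\nu$ be the
symmetric operator of the quadratic form $\langle q,\nu\rangle$. The vector $\H$
and the quadratic forms $Q,\Phi$ are given by
$$\langle\H,\nu\rangle=\tfrac12\tr S_\nu,\qquad Q(\nu)=\det S_\nu,\qquad
\Phi(\nu)=\langle\H,\nu\rangle^2-Q(\nu),$$
and $|\H|^2=\langle\H,\H\rangle$. The numbers $K$ and $\Delta$ are the trace and
the determinant of the self-adjoint operator $u_Q$ of $\R^{1,1}$ such that
$Q(\nu)=\langle u_Q\nu,\nu\rangle$. Finally, $K_N$ is the real number such that
the commutator $[S_{N_1},S_{N_2}]$ is the multiplication by $iK_N$.

\begin{lemma}\label{formulas}
We have $\H=h_1N_1+h_2N_2$, $\ \Phi(\nu_1N_1+\nu_2N_2)=|\nu_2c_1+\nu_1c_2|^2$,
and
\begin{align}
|\H|^2&=-2h_1h_2,\label{I1}\\
K-|\H|^2+iK_N&=2\bar c_1c_2,\label{I2}\\
\tfrac14K^2-\Delta&=(h_1^2-|c_1|^2)(h_2^2-|c_2|^2).\label{I3}
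\end{align}
\end{lemma}

\begin{proof}
The operator of $q_j$ is $T_jz=h_jz+c_j\bar z$, with trace $2h_j$ and
determinant $d_j=h_j^2-|c_j|^2$. For $\nu=\nu_1N_1+\nu_2N_2$ we have
$S_\nu=-(\nu_2T_1+\nu_1T_2)$. This gives $\H$, $\Phi$, \eqref{I1} and
$$Q(\nu)=d_2\nu_1^2+2m\nu_1\nu_2+d_1\nu_2^2,\qquad m=h_1h_2-\re(\bar c_1c_2).$$
The matrix of $u_Q$ in $(N_1,N_2)$ is thus
$-\left(\begin{smallmatrix}m&d_1\\d_2&m\end{smallmatrix}\right)$, so that $K=-2m$
and $\Delta=m^2-d_1d_2$. We obtain \eqref{I3} and the real part of \eqref{I2}.
The imaginary part follows from $[T_2,T_1]z=(\bar c_1c_2-c_1\bar c_2)z$.
\end{proof}

\subsection{The classification theorem}
Let $\sigma$ be the reflection of $\R^{1,1}$ which exchanges $N_1$ and $N_2$,
that is, which changes $u_1$ to $-u_1$ and fixes $u_2$. We set
$$G=\{\pm\mathrm{id},\pm\sigma\},\qquad G'=\{\mathrm{id},\sigma\}.$$
An element $g\in G$ acts on classes by sending $q$ to $z\mapsto g(q(z))$ if
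$\det g=1$, and to $z\mapsto g(q(\bar z))$ if $\det g=-1$. In coordinates, using
\eqref{class} with $\omega=-1$ for the first formula,
\begin{equation}\label{action}
(-\mathrm{id})\cdot[q]=[-h_1,-h_2;c_1,c_2],\qquad
\sigma\cdot[q]=[h_2,h_1;\bar c_2,\bar c_1].
\end{equation}
If $K_N=0$, this action is just composition with $g$: by \eqref{I2} a rotation
makes both $c_j$ real, and then $q(\bar z)=q(z)$.

By Lemma~\ref{formulas}, the numbers $|\H|^2,K,K_N,\Delta$ are unchanged by
\eqref{class} and \eqref{action}. The three cases of the theorem below are those
where none, one, or both of $c_1,c_2$ vanish. In the second case,
$$\xi=|c_1|N_1+|c_2|N_2$$
is the future-directed null vector such that $\Phi=\langle\xi,\cdot\rangle^2$.
If $\H$ is a multiple of $\xi$, we define $\zeta\in\R$ by $\H=\zeta\xi$; this is
the fifth invariant of \cite{BS}. The existence and the value of $\zeta$ are
unchanged by \eqref{class} and by $\sigma$, which move $\H$ and $\xi$ by the
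same linear map.

\begin{theorem}\label{main}
In each of the following cases, the listed invariants determine the class $[q]$
exactly up to the action of the indicated group.

\smallskip\noindent
1- If $K_N\neq0$ or $|\H|^2\neq K$: the invariants $K,K_N,|\H|^2,\Delta$, up to
$G$.

\smallskip\noindent
2- If $K_N=0$, $|\H|^2=K$ and $\Phi\neq0$:

a- when $\Delta\neq0$, the invariants $\Delta,K$, up to $G$;

b- when $\Delta=0$, the invariant $\zeta$, up to $G'$. In this case $\zeta$ is
defined and $K,K_N,|\H|^2,\Delta$ all vanish.

\smallskip\noindent
3- If $\Phi=0$ and $q\neq0$: the invariant $|\H|^2$, up to $G$.
\end{theorem}

\begin{proof}
We have seen that the groups preserve the cases and the listed invariants. It
remains to recover $[q]$, up to the group, from the invariants.

\smallskip\noindent
1- Fix a square root $c\neq0$ of $\frac12(K-|\H|^2+iK_N)$, so that
$\bar c_1c_2=c^2$. Since $c_2\neq0$, we can choose $t$ and $\omega$ in
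\eqref{class} to make $c_2=c$. Then $c_1=\bar c$:
\begin{equation}\label{normal}
q=(h_1,h_2;\bar c,c).
\end{equation}
Now \eqref{I1} determines $h_1h_2$, and \eqref{I3}, which reads
$$\tfrac14K^2-\Delta=(h_1h_2)^2-|c|^2(h_1^2+h_2^2)+|c|^4,$$
determines $h_1^2+h_2^2$. Hence $h_1+h_2$ and $h_1-h_2$ are each known up to
sign. In other words, $(h_1,h_2)$ is known up to exchanging its entries and
changing both signs. By \eqref{action}, this is precisely how $G$ acts on
\eqref{normal}.

\smallskip\noindent
2- Applying $\sigma$ if necessary, we have $c_1=0\neq c_2$, and by \eqref{class}
we may take $q=(h_1,h_2;0,1)$. Then $\xi=N_2$, and \eqref{I1}, \eqref{I3} give
$$K=|\H|^2=-2h_1h_2,\qquad \Delta=h_1^2h_2^2-h_1^2(h_2^2-1)=h_1^2.$$
If $\Delta\neq0$, these equations determine $(h_1,h_2)$ up to sign, that is, up
to the action of $-\mathrm{id}$. If $\Delta=0$, then $h_1=0$, the four invariants
vanish, and $\H=h_2\xi$. Thus $q=(0,\zeta;0,1)$, and only $G'$ has been used.

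\smallskip\noindent
3- Here $q=(h_1,h_2;0,0)\neq0$. Using $G$ we make $h_2>0$, and a boost makes
$h_2=1$. Then $h_1=-\frac12|\H|^2$.
\end{proof}

\begin{remark}\label{plain}
The proof in \cite{BS} lists the classes of case 1 by changing the signs of the
coordinates of $\H$ while keeping $\Phi$ and $K_N$ fixed. This is the action
\eqref{action}. The statement in \cite{BS} lets $G$ act by plain composition
instead, and the two actions can differ only if $K_N\neq0$. In that case plain
composition with $\pm\sigma$ reverses the sign of $K_N$, so it would follow
that the invariants determine $[q]$ up to $\pm\mathrm{id}$, as asserted in
\cite[Remark 1.10]{BS}. But the maps
$$2x^2N_1+2xyN_2=(1,0;1,i),\qquad (x^2-y^2)N_1+(x+y)^2N_2=(0,1;1,i),$$
where $z=x+iy$, both have $K_N=2$ and $|\H|^2=K=\Delta=0$. Their vectors $\H$
are $N_1$ and $N_2$, which are not related by a boost and a sign.

In general, only $t=\omega=1$ preserves the pair $(\bar c,c)$, so distinct pairs
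$(h_1,h_2)$ in \eqref{normal} give distinct classes. For $K_N\neq0$, the version
with plain composition therefore holds if and only if $h_1=\pm h_2$ in
\eqref{normal}. Otherwise exactly four classes share the invariants, and the
reflection of $\R^2$ cannot be omitted.
\end{remark}

\section{The ellipse of the normal form}

The curvature ellipse of $q$ is $E=\{q(z):|z|=1\}$. In case 3 of
Theorem~\ref{main} it is the point $\H$, and in case 2 it is the lightlike
segment $[\H-\xi,\H+\xi]$. In case 1, the normal form \eqref{normal} is already
adapted to its axes, and we recover the formulas of \cite[Lemma 1.7]{BS}.

\begin{proposition}
Let $q$ be as in \eqref{normal}, and write $c=(b+ia)/\sqrt2$ and
$\H=\alpha u_1+\beta u_2$, with $a,b,\alpha,\beta\in\R$. Then
$$q(e^{i\theta})=\H-a\sin2\theta\;u_1+b\cos2\theta\;u_2,$$
with $a^2-b^2=|\H|^2-K$ and $2ab=K_N$. In particular, $E$ degenerates to a
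segment if and only if $K_N=0$. Moreover,
$$\alpha^2=\frac{\Delta+\frac14K_N^2+a^2|\H|^2}{a^2+b^2},\qquad
\beta^2=\frac{\Delta+\frac14K_N^2-b^2|\H|^2}{a^2+b^2}.$$
\end{proposition}

\begin{proof}
The first formula is \eqref{normal} written in the basis $(u_1,u_2)$, and the
next two are \eqref{I2}. For any $q$, substituting
$\frac12K=\re(\bar c_1c_2)-h_1h_2$ in \eqref{I3} and expanding gives
$$\Delta+\tfrac14K_N^2=|h_1c_2-h_2c_1|^2.$$
For \eqref{normal} the right-hand side is $b^2\alpha^2+a^2\beta^2$, since
$\sqrt2\,\alpha=h_1-h_2$ and $\sqrt2\,\beta=h_1+h_2$. Together with
$\alpha^2-\beta^2=|\H|^2$, this yields $\alpha^2$ and $\beta^2$.
\end{proof}

The classes which share their invariants in case 1 are thus obtained by
translating one parametrized ellipse to the centers
$\pm\alpha u_1\pm\beta u_2$.

\end{document}
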